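\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\C}{\mathbb C}
\newcommand{\BAD}{\mathtt{BAD}}\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\nt}[1]{\|#1\|_{\T}}
\newcommand{\vp}{\varphi}\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\P#1\ }
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}
\title{Rational ergodicity of bounded variation skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ergodic skew product of a badly approximable circle rotation by a function of bounded variation, with values in a closed subgroup of $\R^d$, is shown to be boundedly rationally ergodic, and its return sequence is found up to asymptotic equality. This characterizes the badly approximable numbers: over any other irrational rotation, some integer valued step function gives an ergodic skew product which is not weakly rationally ergodic along any subsequence. The positive result comes from a temporal local limit theorem, proved by comparing twisted ergodic averages at two nearby frequencies.
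\end{abstract}
\maketitle

\section*{\S0 Introduction}

Let $\alpha$ be irrational and let $Rx:=x+\alpha$ on $\T:=\R/\Z$. A function $\vp:\T\to\R^d$ is {\it centered} if $\int_\T\vp=0$. We write $\vp_n:=\sum_{i=0}^{n-1}\vp\circ R^i$. If $\vp$ takes its values in a closed subgroup $\Gamma\le\R^d$, then the {\it skew product}
$$T_\vp(x,y):=(x+\alpha,\ y+\vp(x))$$
acts on $\T\times\Gamma$ and preserves $m:=\Leb\times m_\Gamma$. The Haar measure $m_\Gamma$ is normalized to have asymptotic density one in $\operatorname{span}\Gamma$. Thus it is counting measure on $\Z^d$ and Lebesgue measure on $\R^d$.

Let $T$ be a conservative, ergodic, measure preserving transformation ({\tt CEMPT}) and put $S_NF:=\sum_{n=0}^{N-1}F\circ T^n$. Following \cite{A1}, $T$ is {\it boundedly rationally ergodic} if some set $A$ with $0<m(A)<\infty$ satisfies
$$\sup_{N\ge1}\ \frac{\|S_N1_A\|_{L^\infty}}{\int_AS_N1_A\,dm}<\infty .$$
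Its {\it return sequence} is then $a_N(T)\sim m(A)^{-2}\int_AS_N1_A\,dm$. A much weaker property (see \cite{A2}) is {\it weak rational ergodicity along} an infinite set $\mathcal K\subset\N$. This means that there are a set $F_0$ of positive, finite measure and constants $a_N>0$ with
$$\frac1{a_N}\int_AS_N1_B\,dm\xrightarrow[N\to\infty,\ N\in\mathcal K]{}m(A)m(B)\qquad\text{for all measurable }A,B\subset F_0 .$$

Aaronson, Bromberg and Chandgotia \cite[Theorem 3]{ABC} proved that $T_\vp$ is boundedly rationally ergodic, with $a_N\asymp N/(\log N)^{d/2}$, under three assumptions: $\alpha$ is quadratic, $\vp$ is a centered step function with rational discontinuities, and its values generate $\Z^d$. Our main result, theorem 3, relaxes the first assumption to
$$\alpha\in\BAD:=\{\alpha:\ \inf_{q\ge1}q\operatorname{dist}(q\alpha,\Z)>0\},$$
relaxes the second to bounded variation, and drops the third. It also determines $a_N$ asymptotically. Theorem 4 shows that $\BAD$ is the exact range of $\alpha$ for such a statement.

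\subsection*{Mean, covariance and range of a cocycle}
Let $\vp:\T\to\R^d$ be centered and of bounded variation, and write $e(t):=e^{2\pi it}$. The {\it temporal means} and {\it covariance matrices} of $\vp$ are
$$M_N(x):=\frac1N\sum_{n=0}^{N-1}\vp_n(x),\qquad
\Sigma_N:=\sum_{0<|\nu|\le N}\frac{\widehat\vp(\nu)\,\widehat\vp(\nu)^*}{4\sin^2\pi\nu\alpha}.$$
The matrices $\Sigma_N$ are real, symmetric and non-negative definite, and they increase with $N$. Set
\begin{align*}
H&:=\{\theta\in\R^d:\ e(\theta\cdot\vp)\,u\circ R=u\text{ a.e. for some measurable }u\text{ with }|u|=1\},\\
\Gamma(\vp)&:=\{\gamma\in\R^d:\ \theta\cdot\gamma\in\Z\ \ \forall\,\theta\in H\}.
\end{align*}
If $\vp$ is $\Gamma$-valued and $T_\vp$ is ergodic on $\T\times\Gamma$, then $\Gamma(\vp)=\Gamma$. Indeed, for $\theta\in H$ the function $u(x)e(\theta\cdot y)$ is $T_\vp$-invariant, so $H$ is the annihilator of $\Gamma$.

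In theorems 1--3, $\alpha\in\BAD$ and $\vp:\T\to\R^d$ is centered and of bounded variation.

\begin{statement}{Theorem 1: Ergodicity}
There is a measurable $w:\T\to\R^d$ such that $\widetilde\vp:=\vp+w-w\circ R$ takes values in $\Gamma(\vp)$ a.e.\ and $T_{\widetilde\vp}$ is a {\tt CEMPT} of $\T\times\Gamma(\vp)$. If $\vp$ is already $\Gamma(\vp)$-valued, one can take $w=0$.
\end{statement}

That is, $\vp$ is a regular cocycle. Regularity of several classes of step and affine cocycles is proved in \cite{CP}, and non-regular step cocycles over other rotations appear in \cite{CM}. The role of theorem 1 here is to free theorem 3 of any ergodicity assumption.

\begin{statement}{Theorem 2: Temporal local limit theorem}
Suppose that $\vp$ takes values in a closed subgroup $\Gamma$ spanning $\R^d$, and that $T_\vp$ is ergodic on $\T\times\Gamma$. Then all eigenvalues of $\Sigma_N$ tend to $\infty$, and for every $F\in C_c(\T\times\Gamma)$,
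$$\sup_{(x,y)\in\T\times\Gamma}\Big|\frac{\sqrt{\det\Sigma_N}}{N}\,S_NF(x,y)-\mathfrak g\big(\Sigma_N^{-1/2}(y+M_N(x))\big)\int F\,dm\Big|\xrightarrow[N\to\infty]{}0,$$
where $\mathfrak g(z):=(2\pi)^{-d/2}e^{-|z|^2/2}$.
\end{statement}

No assumption is made on the rates at which the eigenvalues grow. For $\vp=1_{[0,\frac12)}-1_{[\frac12,1)}$, temporal local limit theorems are due to Avila, Dolgopyat, Duryev and Sarig \cite{ADDS} when $\alpha$ is quadratic, and to Dolgopyat and Sarig \cite{DS2} when $\alpha\in\BAD$. For temporal central limit theorems see \cite{Be,ABC,BU,Bo}. Borda \cite{Bo} also computes the temporal variance of real functions of bounded variation.

\begin{statement}{Theorem 3: Rational ergodicity}
The transformation $T=T_{\widetilde\vp}$ of theorem 1 is boundedly rationally ergodic. In particular, so is $T_\vp$ whenever it is ergodic on $\T\times\Gamma$ for some closed subgroup $\Gamma\le\R^d$. Moreover,
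$$a_N(T)\ \sim\ \frac{N}{(4\pi)^{r/2}\sqrt{\det_E\Sigma_N}},$$
where $E:=\operatorname{span}\Gamma(\vp)$, $r:=\dim E$, and $\det_E$ is the determinant of a quadratic form restricted to $E$. For $F\in L^1(m)$ and any probability $P$ absolutely continuous with respect to $m$,
$$\frac{S_NF}{a_N(T)}\ \longrightarrow\ 2^{r/2}e^{-|\zeta|^2/2}\int F\,dm\qquad\text{in $P$-distribution},$$
where $\zeta$ is a standard normal vector in $\R^r$.
\end{statement}

For the step functions of \cite{ABC} we check in \S5 that $\det\Sigma_N\asymp(\log N)^d$ for every $\alpha\in\BAD$, so theorem 3 contains \cite[Theorem 3]{ABC}. For the function $1_{[0,\frac12)}-1_{[\frac12,1)}$, bounded rational ergodicity goes back to \cite{AK} (quadratic $\alpha$) and \cite{ABN} ($\alpha\in\BAD$), and the limit law to \cite{ADDS} (quadratic $\alpha$). Asymptotics of ergodic integrals on abelian covers of self-similar translation flows are obtained in \cite{BFRT,ACRT}.

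\begin{statement}{Theorem 4: Sharpness}
In each of the following cases, $T_\vp$ is a {\tt CEMPT} of $\T\times\Gamma$ which is not weakly rationally ergodic along any subsequence.

{\rm(a)} $\alpha$ is any irrational outside $\BAD$, $\Gamma=\Z$, and $\vp=1_{[-\beta,0)}-1_{[0,\beta)}$ for a suitable $\beta\in(0,\frac12)$.

{\rm(b)} $\alpha$ is any irrational, $\Gamma=\R$, and $\vp$ is a suitable centered, continuous function which has finite $p$-variation for every $p>1$.
\end{statement}

The number $\beta$ depends on $\alpha$. We make no assertion about step functions with rational discontinuities when $\alpha\notin\BAD$. Theorems 3 and 4(a) together give:

\begin{statement}{Corollary}
The following are equivalent for an irrational $\alpha$:

{\rm(i)} $\alpha\in\BAD$;

{\rm(ii)} every ergodic skew product over $R$ by a centered function of bounded variation, with values in a closed subgroup of some $\R^d$, is boundedly rationally ergodic;

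{\rm(iii)} every ergodic skew product over $R$ by a centered step function $\T\to\Z$ is weakly rationally ergodic along some subsequence.
\end{statement}

\subsection*{Notations}
Both $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$ for some constant $C$, and $a\asymp b$ means $a\ll b\ll a$. We write $\nt t:=\operatorname{dist}(t,\Z)$ and $\Sigma[\theta]:=\theta\cdot\Sigma\theta$. Functions of bounded variation are defined everywhere, $\|f\|_\infty:=\sup|f|$, $V(f)$ is the total variation of $f$ on $\T$, and $\|f\|_{BV}:=\|f\|_\infty+V(f)$. Unspecified integrals are over $\T$.

\subsection*{Outline of the rest of the paper}
\S1 introduces the twisted averages, which are the characteristic functions of the temporal distributions. In \S2 the temporal means are shown to solve the cohomological equation approximately. This gives the Gaussian behaviour of the twisted averages at small frequencies (\S3).

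The main estimate is the two-frequency inequality of \S4, which controls all other frequencies. Theorems 1--3 are deduced from it in \S5. Theorem 4 is proved in \S6, independently of the other sections.

The proofs use no symbolic coding, but some of their ideas have precedents. Decorrelation between continued fraction scales is used in \cite{CL}. Counting contracting blocks, and localizing at a frequency where the characteristic function is largest, are devices from the local limit theory of inhomogeneous Markov chains and expanding maps \cite{DS1,DH}.

\section*{\S1 Twisted averages}

In \S\S1--5, $\alpha\in\BAD$ and $\vp:\T\to\R^d$ is centered with $W:=V(\vp)<\infty$. Implied constants may depend on $\alpha$ and $\vp$.

\subsection*{Continued fractions}
The principal denominators $1=q_0\le q_1<q_2<\cdots$ of $\alpha$ satisfy $q_{k+2}\ge2q_k$. Since $\alpha\in\BAD$, also $q_{k+1}\ll q_k$, and there is $\kappa>0$ with $\nt{\nu\alpha}\ge\kappa/|\nu|$ for $\nu\ne0$. This gives the {\it separation property}: any $N$ consecutive points of an $R$-orbit are $\kappa/N$-separated. In particular, if an arc $I$ has length at most $1/N$, then the arcs $R^nI$ $(0\le n<N)$ split into $O(1)$ families of pairwise disjoint arcs.

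\subsection*{The operators}
For $\theta\in\R^d$ put
$$U_\theta f:=e(\theta\cdot\vp)\,f\circ R,\qquad B_n^\theta:=\sum_{i=0}^{n-1}U_\theta^i,\qquad A_n^\theta:=\tfrac1nB_n^\theta,\qquad A_n:=A_n^0 .$$
The operator $U_\theta$ is unitary on $L^2(\T)$, and $U_\theta^nf=e(\theta\cdot\vp_n)f\circ R^n$. Hence $|A_n^\theta f|\le A_n|f|$ and
\begin{equation}\tag{1.1}
V(U_\theta^nf)\le V(f)+2\pi|\theta|Wn\|f\|_\infty .
\end{equation}
Averaging the identity $B_n^\theta(1-U_\theta^i)=(1-U_\theta^n)B_i^\theta$ over $0\le i<q$ gives, for all $n,q\ge1$,
\begin{equation}\tag{1.2}
\|B_n^\theta f-B_n^\theta A_q^\theta f\|_\infty\le2\max_{i<q}\|B_i^\theta f\|_\infty\le2q\|f\|_\infty .
\end{equation}

\begin{statement}{Denjoy--Koksma inequality (\cite{He})}
For $f$ of bounded variation and $k\ge0$, $\|A_{q_k}f-\int f\|_\infty\le V(f)/q_k$.
\end{statement}

\begin{statement}{Averaging lemma}
Let $P\ge1$, $N\in\N$, $\|g\|_\infty\le1$ and $V(g)\le P$.

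{\rm(a)} $\|A_Ng-\int g\|_\infty\ll\sqrt{P/N}$.

{\rm(b)} If $f$ is measurable, $\|f\|_\infty\le1$ and $\|f\circ R-f\|_\infty\le1/N$, then $|\int fg-\int f\int g|\ll\sqrt{P/N}$.
\end{statement}

\begin{proof}
Choose a principal denominator $q\asymp\sqrt{PN}$. Then $\|A_qg-\int g\|_\infty\le P/q$. Part (a) follows because $\|A_Ng-A_NA_qg\|_\infty\le2q/N$ by (1.2). Part (b) follows because $\int fg=\int A_q(fg)$ and $\|A_q(fg)-fA_qg\|_\infty\le q/N$.
\end{proof}

\section*{\S2 The temporal means}

Put $X_k:=M_{q_k}$. Then $X_0=0$, $\int X_k=0$ and $V(X_k)\le Wq_k$. For $j\le k$ put
$$v_{j,k}(\theta):=\Sigma_{q_k}[\theta]-\Sigma_{q_j}[\theta]\ \ge0 .$$

\begin{statement}{Transfer lemma}
For all $0\le j\le k$:

{\rm(i)} $\|\vp_n-X_k+X_k\circ R^n\|_\infty\le Wn/q_k$ for $n\ge0$;

{\rm(ii)} $\|M_N-X_k\|_\infty\ll1$ for $q_k\le N\le q_{k+1}$, and in particular $\|X_{k+1}-X_k\|_\infty\ll1$;

{\rm(iii)} $X_k$ has oscillation $O(1)$ on every arc of length at most $1/q_k$;

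{\rm(iv)} $\|\theta\cdot(X_k-X_j)\|_2=v_{j,k}(\theta)^{1/2}+O(|\theta|)$.
\end{statement}

\begin{proof}
(i) Since $\vp_n\circ R=\vp_{n+1}-\vp$, we have $\vp-M_N+M_N\circ R=A_N\vp$. Take $N=q_k$, apply the Denjoy--Koksma inequality and sum along the orbit.

(ii) Averaging (i) over $n<N$ gives $M_N-X_k=-A_NX_k+O(1)$ for $N\le q_{k+1}$. For $N=q_{k+1}$ the Denjoy--Koksma inequality gives $\|A_NX_k\|_\infty\le W$. Thus the differences $X_{i+1}-X_i$ are uniformly bounded. Applying averaging lemma (a) to their coordinates, we get $\|A_NX_k\|_\infty\ll\sum_{i<k}\sqrt{q_{i+1}/N}\ll1$ for every $N\ge q_k$.

(iii) For $n\le q_k$, the oscillation of $\vp_n$ on such an arc $I$ is at most the sum of the variations of $\vp$ on the arcs $R^iI$ $(i<q_k)$. This sum is $O(W)$ by the separation property.

(iv) Let
$$z_\nu:=\frac{\widehat\vp(\nu)}{e(\nu\alpha)-1},\qquad h_N(x):=\sum_{0<|\nu|\le N}z_\nu e(\nu x).$$
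Then $v_{j,k}(\theta)=\|\theta\cdot(h_{q_k}-h_{q_j})\|_2^2$, so it suffices to show that $\|M_N+h_N\|_2\ll1$. We have $|z_\nu|\ll(|\nu|\nt{\nu\alpha})^{-1}$ and $\widehat M_N(\nu)=z_\nu(D_N(\nu\alpha)-1)$, where $D_N(t):=\frac1N\sum_{n<N}e(nt)$. Since $|D_N(t)|\ll(N\nt t)^{-1}$ and $|D_N(t)-1|\ll\min(1,N\nt t)$,
$$\|M_N+h_N\|_2^2\ll\frac1{N^2}\sum_{1\le\nu\le N}\frac1{\nu^2\nt{\nu\alpha}^4}+\sum_{\nu>N}\frac{\min(N^2,\nt{\nu\alpha}^{-2})}{\nu^2}.$$
By separation, $\sum_{2^i\le\nu<2^{i+1}}\nt{\nu\alpha}^{-4}\ll2^{4i}$, so the first term is $O(1)$. Again by separation, the sum of $\min(N^2,\nt{\nu\alpha}^{-2})$ over any $N$ consecutive integers is $O(N^2)$. So the second term is $O(\sum_{l\ge1}l^{-2})=O(1)$.
\end{proof}

From (i) with $n=1$, and from (ii) with (iv), we obtain respectively
\begin{gather}
\tag{2.1}\|(X_k-X_j)\circ R-(X_k-X_j)\|_\infty\le2W/q_j\qquad(j\le k),\\
\tag{2.2}v_{k,k+1}(\theta)\ll|\theta|^2 .
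\end{gather}

\begin{statement}{Moment lemma}
$\|\theta\cdot(X_k-X_j)\|_3\ll v_{j,k}(\theta)^{1/2}+|\theta|$ for all $j\le k$.
\end{statement}

\begin{proof}
Let $Y:=\theta\cdot(X_k-X_j)$. Since $\int Y=0$, the John--Nirenberg inequality \cite{JN} gives
$$\|Y\|_3\ll\sup_I\ \inf_{c\in\R}\ \frac1{|I|}\int_I|Y-c|,$$
where the supremum is over arcs. Given $I$, let $i$ be maximal with $|I|\le1/q_i$, so that $q_i|I|\asymp1$. Put $l:=\min(\max(i,j),k)$ and write $Y=Y'+Y''$, where
$$Y':=\theta\cdot(X_l-X_j),\qquad Y'':=\theta\cdot(X_k-X_l).$$
Either $Y'=0$ or $l\le i$. By (iii), $Y'$ therefore has oscillation $O(|\theta|)$ on $I$. Either $Y''=0$ or $l\ge i$. By (2.1), $Y''\circ R^n=Y''+O(|\theta|)$ for $n<q_i$. Hence, by separation and (iv),
$$\frac1{|I|}\int_I|Y''|=\frac1{q_i|I|}\sum_{n<q_i}\int_{R^nI}|Y''|+O(|\theta|)\ll\|Y''\|_2+|\theta|\ll v_{j,k}(\theta)^{1/2}+|\theta| .$$
\end{proof}

\section*{\S3 Small frequencies}

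For $\lambda\ge1$ let
$$\mathcal B_j(\lambda):=\{g:\T\to\C:\ \|g\|_\infty\le1,\ V(g)\le\lambda q_j\}.$$

\begin{statement}{Gaussian lemma}
Fix $\lambda,v_0\ge1$. The following hold uniformly over $\theta\neq0$ and $j\le k$ with $v:=v_{j,k}(\theta)\le v_0$, and over $g\in\mathcal B_j(\lambda)$.

{\rm(a)} As $\theta\to0$,
$$\int g\,e(\theta\cdot(X_k-X_j))=e^{-2\pi^2v}\int g+o(1).$$

{\rm(b)} As $\theta\to0$ and $k-j\to\infty$, uniformly also in $x\in\T$ and $q_k\le N\le q_{k+1}$,
$$A_N^\theta g(x)=e(\theta\cdot M_N(x))\,e^{-2\pi^2v}\int g\,e(-\theta\cdot X_j)+o(1).$$
\end{statement}

\begin{proof}[Proof of {\rm(a)}]
We first show that, uniformly in all $j\le k$ and $g\in\mathcal B_j(\lambda)$,
\begin{equation}\tag{3.1}
\int g\,e(\theta\cdot(X_k-X_j))=\int g\cdot\int e(\theta\cdot(X_k-X_j))+o(1).
\end{equation}
Let $L:=\lceil|\theta|^{-1/2}\rceil$ and $l:=\min(j+L,k)$. Replacing $X_j$ by $X_l$ changes each side by $O(L|\theta|)=o(1)$. If $l=k$, this proves (3.1). Otherwise, by (2.1), averaging lemma (b) applies for small $\theta$ to $f=e(\theta\cdot(X_k-X_l))$, with $N=q_l$ and $P=\lambda q_j$. The resulting error is $O(\sqrt{\lambda q_j/q_{j+L}})=o(1)$.

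It remains to treat $g=1$. Fix $s\in\N$. By (2.2) there are $j=j_0\le\dots\le j_s=k$ with $v_{j_{i-1},j_i}(\theta)=v/s+O(|\theta|^2)$. Let $Y_i:=\theta\cdot(X_{j_i}-X_{j_{i-1}})$. For small $\theta$ we have $e(Y_1+\dots+Y_i)\in\mathcal B_{j_i}(1)$, so repeated use of (3.1) gives
$$\int e(Y_1+\dots+Y_s)=\prod_{i=1}^s\int e(Y_i)+o(1).$$
By Taylor's formula, transfer lemma (iv) and the moment lemma,
$$\int e(Y_i)=1-2\pi^2\|Y_i\|_2^2+O(\|Y_i\|_3^3)=e^{-2\pi^2v/s}+O_{v_0}(s^{-3/2})+o(1).$$
All factors have modulus at most $1$, so the product is $e^{-2\pi^2v}+O_{v_0}(s^{-1/2})+o(1)$. Let $\theta\to0$ and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $L:=\min(\lceil|\theta|^{-1/2}\rceil,k-j)$ and $l:=k-L$. Then $L\to\infty$ and $L|\theta|\to0$. By transfer lemma (i) and (ii),
$$\vp_n(x)=M_N(x)-X_l(R^nx)+O(L)\qquad(0\le n<N).$$
Hence $A_N^\theta g=e(\theta\cdot M_N)\,A_N\big(g\,e(-\theta\cdot X_l)\big)+o(1)$. For small $\theta$ we have $g\,e(-\theta\cdot X_l)\in\mathcal B_l(\lambda+1)$. Since $q_l/N\to0$, averaging lemma (a) gives
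$$A_N\big(g\,e(-\theta\cdot X_l)\big)=\int g\,e(-\theta\cdot X_l)+o(1)=\int g\,e(-\theta\cdot X_k)+o(1).$$
Now apply (a) to $-\theta$ and the function $g\,e(-\theta\cdot X_j)\in\mathcal B_j(\lambda+1)$.
\end{proof}

\section*{\S4 Two frequencies}

\begin{statement}{Two-frequency inequality}
For every $K>0$ there is $\delta>0$ such that
$$\|A_N^\theta f\|_\infty\,\|A_N^{\theta'}f'\|_\infty\le6\,\|f\|_{BV}\|f'\|_{BV}\ e^{-\Sigma_N[\theta-\theta']/10}$$
for all $N\ge1$, all $f,f':\T\to\C$ of bounded variation, and all $|\theta|,|\theta'|\le K$ with $|\theta-\theta'|\le\delta$.
\end{statement}

\begin{proof}
We may assume that $\eta:=\theta-\theta'$, $f$ and $f'$ are non-zero. Put $\omega:=2\pi KW$ and $\lambda:=4\omega+4$. Fix $L$ with $q_k/q_{k+L}\le1/(100\lambda)$ for all $k$.

Call $s>0$ a {\it bound at level $j$} for $(\theta,f)$ if
$$\|B_n^\theta f\|_\infty\le sq_j\quad\text{and}\quad V(B_n^\theta f)\le\lambda sq_j^2\qquad(0\le n\le q_j).$$
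In this case $s^{-1}A_{q_j}^\theta f\in\mathcal B_j(\lambda)$. Note that $\|f\|_{BV}$ is a bound at level $0$.

\step1 {\it If $s$ is a bound at level $j$, then $1.01s$ is a bound at every level $l\ge j+L$.}

For any $n$, $B_n^\theta f$ is a sum of at most $n/q_j+1$ terms $U_\theta^iB_{n'}^\theta f$ with $i\le n$ and $n'\le q_j$. So, by (1.1),
\begin{equation}\tag{4.1}
\|B_n^\theta f\|_\infty\le s(n+q_j),\qquad V(B_n^\theta f)\le s(n+q_j)(\lambda q_j+\omega n).
\end{equation}
For $n\le q_l$ these are at most $1.01sq_l$ and $\frac12\lambda sq_l^2$ respectively.

\step2 {\it Let $s$ be a bound at level $j$, and let $g:=s^{-1}A_{q_j}^\theta f$. If $k\ge j$ and $\|A_{q_k}^\theta g\|_1\le\frac34$, then $0.8s$ is a bound at level $l:=k+L$.}

The required estimate on the variation was obtained in \P1. Put $g_1:=A_{q_k}^\theta g$. By (1.1), $V(g_1)\le2\lambda q_k$. Let $n\le q_l$. By (1.2),
$$\|B_n^\theta f-sB_n^\theta g\|_\infty\le2sq_j,\qquad\|B_n^\theta g-B_n^\theta g_1\|_\infty\le2q_k .$$
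By the Denjoy--Koksma inequality,
$$|B_n^\theta g_1|\le q_lA_{q_l}|g_1|\le\tfrac34q_l+2\lambda q_k .$$
Therefore $\|B_n^\theta f\|_\infty\le s(\frac34q_l+3\lambda q_k)\le0.8sq_l$.

\step3 {\it If $\delta$ is small enough, $1\le v_{j,k}(\eta)\le2$ and $g,g'\in\mathcal B_j(\lambda)$, then}
$$\min\big(\|A_{q_k}^\theta g\|_1,\ \|A_{q_k}^{\theta'}g'\|_1\big)\le\tfrac34 .$$

By (2.2), $k-j\gg\delta^{-2}$. Also $g\overline{g'}\in\mathcal B_j(2\lambda)$ and $e^{-2\pi^2}<\frac18$. So Gaussian lemma (b) gives $\|A_{q_k}^\eta(g\overline{g'})\|_\infty\le\frac18$ for small $\delta$.

Fix $x$ and put $z_n:=U_\theta^ng(x)$, $z_n':=U_{\theta'}^ng'(x)$. Then $|z_n|,|z'_n|\le1$ and $z_n\overline{z_n'}=U_\eta^n(g\overline{g'})(x)$. For suitable unimodular constants $c,c'$, the Cauchy--Schwarz inequality gives
\begin{align*}
|A_{q_k}^\theta g(x)|+|A_{q_k}^{\theta'}g'(x)|&=\frac1{q_k}\sum_{n<q_k}(cz_n+c'z_n')\le\Big(\frac1{q_k}\sum_{n<q_k}|cz_n+c'z_n'|^2\Big)^{1/2}\\
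&\le\big(2+2|A_{q_k}^\eta(g\overline{g'})(x)|\big)^{1/2}\le\tfrac32 .
\end{align*}
Integrating over $x$ proves \P3.

\step4 {\it Iteration.} Using (2.2), reduce $\delta$ so that $\Sigma_1[\eta]\le1$ and $(L+1)v_{k,k+1}(\eta)\le1$ for all $k$. Let $j_0:=0$. Given $j_i$, let $k_i$ be the least $k$ with $v_{j_i,k}(\eta)\ge1$, and put $j_{i+1}:=k_i+L$. Then $v_{j_i,j_{i+1}}(\eta)\le2$. If there is no such $k$, put $j_{i+1}:=\infty$ and $q_\infty:=\infty$, and stop.

In passing from level $j_i$ to a finite level $j_{i+1}$, \P1 applies to both pairs $(\theta,f)$ and $(\theta',f')$. By \P3, \P2 applies to at least one of them. As $1.01\cdot0.8<0.9^2$, the two pairs have bounds $s_i,s_i'$ at level $j_i$ with
$$s_is_i'\le0.9^{2i}\|f\|_{BV}\|f'\|_{BV}.$$
Given $N$, choose $i$ with $q_{j_i}\le N<q_{j_{i+1}}$. Then $\Sigma_N[\eta]\le2i+3$. By (4.1), $\|A_N^\theta f\|_\infty\le2s_i$ and $\|A_N^{\theta'}f'\|_\infty\le2s_i'$. The inequality follows, since $4\cdot0.9^{t-3}\le6e^{-t/10}$ for $t\ge0$.
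\end{proof}

\section*{\S5 The local limit theorem and theorems 1--3}

\subsection*{Removing the coboundary directions}
Consider the subspace
$$H_0:=\{\theta:\ \sup_N\Sigma_N[\theta]<\infty\}.$$
For $\theta\in H_0$, the functions $\theta\cdot h_N$ of \S2 converge in $L^2$ to a solution of $\theta\cdot\vp=h\circ R-h$. So $\vp$ is cohomologous to its orthogonal projection onto $H_0^\perp$. Also, $H$ is a group containing $H_0$, whence $H=H_0\oplus(H\cap H_0^\perp)$ and $\Gamma(\vp)\subset H_0^\perp$.

Replacing $\vp$ by this projection, and $\R^d$ by $H_0^\perp$, changes neither $\Gamma(\vp)$ nor the quadratic forms $\Sigma_N$ on $H_0^\perp$. If $\vp$ is $\Gamma(\vp)$-valued, it does not change $\vp$ either. If $H_0^\perp=\{0\}$, the skew product is $R$ itself and theorems 1 and 3 are immediate. So we assume from now on that $H_0=\{0\}$. By monotonicity and compactness,
$$\min_{|\theta|=1}\Sigma_N[\theta]\to\infty .$$
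We consider only large $N$, and put $b_N:=N/\sqrt{\det\Sigma_N}$.

\subsection*{The group $H$}
A fixed vector of $U_\theta$ has constant modulus. So $\theta\in H$ iff $U_\theta$ has a non-zero fixed vector $u\in L^2$. In that case choose a trigonometric polynomial $f'$ with $\int f'\overline u\ne0$. Since $\int(A_N^\theta f')\overline u=\int f'\overline u$, we have $\inf_N\|A_N^\theta f'\|_\infty>0$. The two-frequency inequality now gives $\delta_\theta>0$ such that, for every $f$ of bounded variation,
\begin{equation}\tag{5.1}
\|A_N^{\theta+\eta}f\|_\infty\ll_{\theta,f}e^{-\Sigma_N[\eta]/10}\qquad(\theta\in H,\ |\eta|\le\delta_\theta).
\end{equation}
Taking $\theta=0$ shows that $H$ contains no $\eta$ with $0<|\eta|\le\delta_0$. Hence $H$ is discrete, $\Gamma:=\Gamma(\vp)$ spans $\R^d$, and $H$ is the annihilator of $\Gamma$. In particular, the space $E$ of theorem 3 is the space $H_0^\perp$ above.

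A $\Z$-basis $(\theta_i)$ of $H$ is linearly independent over $\R$. So there is a bounded Borel function $w:\T\to\R^d$ such that $e(-\theta_i\cdot w)$ is fixed by $U_{\theta_i}$ for each $i$. If $\vp$ is $\Gamma$-valued we take $w=0$. Then $\widetilde\vp:=\vp+w-w\circ R\in\Gamma$ on an $R$-invariant set of full measure. On this set,
\begin{equation}\tag{5.2}
A_N^{\theta+\eta}f=e(-\theta\cdot w)\,A_N^\eta\big(e(\theta\cdot w)f\big)\qquad(\theta\in H,\ \eta\in\R^d).
\end{equation}
The injection $\iota:\T\times\Gamma\to\T\times\R^d$ given by $\iota(x,\gamma):=(x,\gamma+w(x))$ satisfies $\iota\circ T_{\widetilde\vp}=T_\vp\circ\iota$. Set
$$G_N(x,\gamma):=\mathfrak g\big(\Sigma_N^{-1/2}(\gamma+M_N(x))\big).$$

\begin{statement}{Local limit lemma}
Let $F\in C_c(\T\times\R^d)$, and let $S_NF$ be its ergodic sums under $T_\vp$.

{\rm(a)} $\sup|S_NF|\ll_Fb_N$.

{\rm(b)} There are functions $\ve_N\to0$ in $L^2(\T)$ such that, for a.e.\ $x$ and all $\gamma\in\Gamma$,
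$$\Big|b_N^{-1}S_NF(\iota(x,\gamma))-G_N(x,\gamma)\int F\circ\iota\,dm\Big|\le\ve_N(x).$$
If $\vp$ is $\Gamma$-valued, the left hand side tends to $0$ uniformly on $\T\times\Gamma$.
\end{statement}

\begin{proof}
We first prove (a) and (b) for $F(x,y)=f(x)\psi(y)$, where $f$ is a trigonometric polynomial and $\psi(y)=\int_{\R^d}\widehat\psi(\theta)e(\theta\cdot y)\,d\theta$ with $\widehat\psi\in C_c^\infty(\R^d)$. For such $F$,
\begin{equation}\tag{5.3}
b_N^{-1}S_NF(x,y)=\sqrt{\det\Sigma_N}\int_{\R^d}\widehat\psi(\theta)\,e(\theta\cdot y)\,A_N^\theta f(x)\,d\theta .
\end{equation}
Let $\mathcal D$ be a closed ball containing the support of $\widehat\psi$. Choose $\delta>0$ so that $\delta\le\delta_\theta$ for each $\theta$ in the finite set $H\cap\mathcal D$, and so that the open $\delta$-balls about these points are disjoint. Let $\mathcal C$ be the complement of these balls in $\mathcal D$. It is compact and disjoint from $H$. Write $\Phi_N(\theta):=\|A_N^\theta f\|_\infty$, a continuous function of $\theta$.

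\step1 {\it $\Phi_N\to0$ uniformly on $\mathcal C$.}

Let $\theta_0\in\mathcal C$ and $\ve>0$. By the mean ergodic theorem, $\|A_n^{\theta_0}f\|_1<\ve$ for some $n$. This inequality persists for $\theta$ in a bounded neighbourhood of $\theta_0$, and there $V(A_n^\theta f)$ is bounded. By (1.2) and averaging lemma (a), uniformly on this neighbourhood,
$$\Phi_N(\theta)\le\big\|A_N|A_n^\theta f|\big\|_\infty+\frac{2n}N\|f\|_\infty\le\ve+o(1).$$
Compactness gives \P1.

\step2 {\it The contribution of $\mathcal C$ to {\rm(5.3)} tends to $0$ uniformly in $(x,y)$.}

Cover $\mathcal C$ by finitely many compact subsets $\mathcal C'$, each so small that the two-frequency inequality applies to any two of its points. Let $\theta_N$ maximize $\Phi_N$ on $\mathcal C'$. For $\theta\in\mathcal C'$,
$$\Phi_N(\theta)\le\Phi_N(\theta_N)^{1/2}\big(\Phi_N(\theta)\Phi_N(\theta_N)\big)^{1/4}\ll_f\Phi_N(\theta_N)^{1/2}e^{-\Sigma_N[\theta-\theta_N]/40}.$$
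Hence $\sqrt{\det\Sigma_N}\int_{\mathcal C'}\Phi_N\ll_f\Phi_N(\theta_N)^{1/2}$, which tends to $0$ by \P1.

\step3 {\it The ball about a point $\theta\in H\cap\mathcal D$.}

With $\eta=\Sigma_N^{-1/2}\xi$, this ball contributes
$$\int_{\R^d}1_{[|\eta|<\delta]}\ \widehat\psi(\theta+\eta)\,e((\theta+\eta)\cdot y)\,A_N^{\theta+\eta}f(x)\,d\xi .$$
By (5.1) the integrand is $O(e^{-|\xi|^2/10})$, uniformly in $N,x,y$. Together with \P2, this proves (a).

Fix $\xi\ne0$ and let $q_k\le N<q_{k+1}$. As $N\to\infty$ we have $\eta\to0$ and, by (2.2), $v_{0,k}(\eta)\to|\xi|^2$. By Gaussian lemma (b) with $j=0$,
$$A_N^\eta g-e(\eta\cdot M_N)\,e^{-2\pi^2|\xi|^2}\int g\ \longrightarrow\ 0$$
uniformly on $\T$ when $g$ has bounded variation. By approximation, the same holds in $L^2$ for all $g\in L^2$. Apply this to $g=e(\theta\cdot w)f$, and use (5.2), Minkowski's inequality and dominated convergence in $\xi$. Since $\int_{\R^d}e(\xi\cdot z)e^{-2\pi^2|\xi|^2}d\xi=\mathfrak g(z)$, the contribution of the ball is
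$$\mathfrak g\big(\Sigma_N^{-1/2}(y+M_N(x))\big)\ e\big(\theta\cdot(y-w(x))\big)\ \widehat\psi(\theta)\int f\,e(\theta\cdot w)$$
up to an error. This error is bounded, uniformly in $y$, by a function of $x$ which tends to $0$ in $L^2$. If $\vp$ is $\Gamma$-valued, then $g=f$ and (5.2) holds everywhere, so the error tends to $0$ uniformly.

\step4 {\it Summation over $H$.}

Take $y=\gamma+w(x)$ with $\gamma\in\Gamma$. Then $e(\theta\cdot(y-w(x)))=1$. As $w$ is bounded, the Gaussian factor is $G_N(x,\gamma)+o(1)$ uniformly. Poisson's formula
$$\sum_{\theta\in H}\widehat\psi(\theta)e(\theta\cdot z)=\int_\Gamma\psi(z+\gamma)\,dm_\Gamma(\gamma)$$
gives $\sum_{\theta\in H}\widehat\psi(\theta)\int fe(\theta\cdot w)=\int F\circ\iota\,dm$. This proves (b) for $F=f\psi$.

\step5 {\it General $F$.}

The linear span $\mathcal A$ of the functions $f\psi$ is a self-adjoint algebra, and it is dense in $C_0(\T\times\R^d)$ by the Stone--Weierstrass theorem. It contains a strictly positive function $\psi_0$, for instance the convolution of a non-zero $|\psi|^2$ with a Gaussian. Let $F\in C_c(\T\times\R^d)$ and $\ve>0$. Approximating $F/\psi_0$ uniformly and multiplying by $\psi_0$, we find $F'\in\mathcal A$ with $|F-F'|\le\ve\psi_0$. By (a) for $\psi_0$, $|S_NF-S_NF'|\ll\ve b_N$. Also $\int|F-F'|\circ\iota\,dm\ll\ve$. So (a) and (b) pass to $F$.
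\end{proof}

\begin{proof}[Proof of theorem 2]
As noted in \S0, $H$ is the annihilator of $\Gamma$ and $\Gamma(\vp)=\Gamma$. Since $\Gamma$ spans $\R^d$, $H_0=\{0\}$. Extend $F$ to an element of $C_c(\T\times\R^d)$ and apply the local limit lemma with $w=0$.
\end{proof}

\begin{proof}[Proof of theorems 1 and 3]
Ergodic sums now refer to $T:=T_{\widetilde\vp}$. Let $A\subset\T\times\Gamma$ be measurable and bounded. Since $w$ is bounded, local limit lemma (a) gives
\begin{equation}\tag{5.4}
\|S_N1_A\|_{L^\infty}\ll_Ab_N .
\end{equation}
As $\sum_{n<N}1_A\circ T^{-n}=(S_N1_A)\circ T^{1-N}$, it follows that $\int_A|S_NF|\,dm\ll_Ab_N\|F\|_1$ for all $F\in L^1(m)$. The functions $F\circ\iota$ with $F\in C_c(\T\times\R^d)$ are dense in $L^1(m)$, because $\iota$ is a Borel injection and $\iota_*m$ is a Radon measure. So local limit lemma (b) yields
\begin{equation}\tag{5.5}
\int_A\Big|b_N^{-1}S_NF-G_N\int F\,dm\Big|\,dm\to0\qquad\forall\,F\in L^1(m).
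\end{equation}

By Gaussian lemma (a) with $j=0$ and transfer lemma (ii), for each $\xi\in\R^d$,
$$\int g\,e(\xi\cdot\Sigma_N^{-1/2}M_N)\to e^{-2\pi^2|\xi|^2}\int g .$$
This holds for $g$ of bounded variation, and hence for all $g\in L^1(\T)$. Therefore, under any probability absolutely continuous with respect to $m$,
\begin{equation}\tag{5.6}
G_N\to\mathfrak g(\zeta)\quad\text{in distribution}.
\end{equation}
The limit is strictly positive, with mean $\int_{\R^d}\mathfrak g^2=(4\pi)^{-d/2}$.

Suppose that a $T$-invariant set and its complement both have positive measure. Choose bounded sets $A,B$ of positive measure, one inside each. Then $S_N1_B=0$ on $A$, so $\int_AG_N\,dm\to0$ by (5.5). This contradicts (5.6), so $T$ is ergodic. An invertible, ergodic transformation of a non-atomic space is conservative. This proves theorem 1.

The $G_N$ are uniformly bounded. So (5.5) and (5.6) give, for bounded $A$ of positive measure,
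$$\int_AS_N1_A\,dm\sim(4\pi)^{-d/2}\,b_N\,m(A)^2 .$$
With (5.4), this shows that $T$ is boundedly rationally ergodic with $a_N(T)\sim(4\pi)^{-d/2}b_N$. The limit law follows from (5.5) and (5.6), since $(4\pi)^{d/2}\mathfrak g(\zeta)=2^{d/2}e^{-|\zeta|^2/2}$.
\end{proof}

\subsection*{Rational step functions}
Let $\vp$ be a centered step function whose values generate $\Z^d$, with jumps $J_l$ at the points $l/Q$ $(0\le l<Q)$ and no others. By \cite[Theorem 1$'$]{ABC}, $T_\vp$ is ergodic on $\T\times\Z^d$ for every $\alpha\in\BAD$. We check that $\Sigma_N[\theta]\asymp|\theta|^2\log N$ for large $N$. The upper bound follows from (2.2).

For the lower bound, note that $2\pi i\nu\widehat\vp(\nu)=\sum_lJ_le(-\nu l/Q)$ depends only on $\nu$ modulo $Q$. The integers $\nu=sq_{k-1}+tq_k$ $(1\le s,t\le Q)$ lie in $(q_k,2Qq_k]$, represent all residues modulo $Q$, and satisfy $\nu\nt{\nu\alpha}\le4Q^2$. By Parseval's identity on $\Z/Q\Z$,
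$$\Sigma_{2Qq_k}[\theta]-\Sigma_{q_k}[\theta]\gg\sum_l|\theta\cdot J_l|^2\gg|\theta|^2 .$$
The last step holds because the jumps span $\R^d$: if $\theta\cdot J_l=0$ for all $l$, then $\theta\cdot\vp$ is constant, hence zero. Summing over $\gg\log N$ disjoint such ranges gives the lower bound. Thus $a_N(T_\vp)\asymp N/(\log N)^{d/2}$.

\section*{\S6 Plateaus and theorem 4}

In this section $\alpha$ is any irrational and $\Gamma$ is $\Z$ or $\R$. Both examples are modelled on the tent function
$$\Lambda(t):=\max(0,\tfrac14-\nt t),$$
which vanishes on half of the circle. The expected number of returns will be governed by the few points which lie on this plateau at many consecutive scales.

Given $Q_j\in\N$ and $c_j>0$ $(j\ge1)$, put
$$\ve_j:=\nt{Q_j\alpha},\qquad\tau_j:=\frac1{c_j\ve_j},\qquad h_j(x):=\sum_{i=1}^jc_i\Lambda(Q_ix).$$

\begin{statement}{Plateau lemma}
Suppose that $\vp:\T\to\Gamma$ is measurable and that:

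{\rm(P1)} $c_1\ge8$, $c_{j+1}\ge c_j^5$, $\tau_1\ge1$, $\tau_{j+1}\ge c_j\tau_j$ and $Q_{j+1}/Q_j\to\infty$;

{\rm(P2)} for each $j$, some integer $P_j\in[\tau_j,2\tau_j]$ satisfies $\|h_{j-1}\circ R^{P_j}-h_{j-1}\|_\infty\le\frac12$;

{\rm(P3)} $\|\vp_n-(h_j\circ R^n-h_j)\|_\infty\ll j$ for $j\ge1$ and $0\le n\le\tau_{j+1}$.

\noindent Then for every $F\subset\T\times(\Gamma\cap[-1,1])$ of positive measure,
$$\frac{S_N1_F}{\int_FS_N1_F\,dm}\xrightarrow[N\to\infty]{}0\quad\text{in measure on }F .$$
Consequently $T=T_\vp$ is not weakly rationally ergodic along any subsequence.
\end{statement}

\begin{proof}
Fix $r\ge2$. For large $N$, define $j$ by $\tau_j\le N<\tau_{j+1}$, and put
$$D:=c_{j-r},\qquad L:=N/\tau_j .$$
Note that $j=o(D)$ and $0\le h_l\le c_l$. Since $Q_{j+1}/Q_j\to\infty$, the Riemann--Lebesgue lemma shows that $(Q_lx:\ j-r<l\le j)$ becomes uniformly distributed on $\T^r$ as $j\to\infty$, under any absolutely continuous law for $x$.

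\step1 {\it $\int_FS_N1_F\,dm\gg_{r,F}N/D$.}

Let $F_j:=\{(x,y)\in F:\ \Lambda(Q_lx)=0\text{ for }j-r<l\le j\}$. Then $m(F_j)\to2^{-r}m(F)$. If $T^n(x,y)\in F_j$ with $n<N$, then $h_j(R^nx)\le D$, so $|y-h_j(x)|\ll D$ by (P3). Thus $S_N1_{F_j}$ is supported on a set of measure $O(D)$. By the Cauchy--Schwarz inequality,
$$N^2m(F_j)^2\ll D\int(S_N1_{F_j})^2dm\le2DN\int_FS_N1_F\,dm .$$
This proves \P1.

Call $x$ {\it good} if all of the following hold:
\begin{itemize}
\item $\Lambda(Q_lx)\ne0$ for some $l$ with $j-r<l<j$;
\item $\Lambda(Q_lx)\notin(0,3c_{l-1}^2/c_l]$ for all $l$ with $j-r<l\le j$;
\item $Q_jx$ is at distance more than $1/c_{j-1}$ from each of $0,\pm\frac14$.
\end{itemize}
The remaining points have measure $2^{1-r}+o(1)$. Write
$$\Delta_l(n):=c_l\big(\Lambda(Q_lR^nx)-\Lambda(Q_lx)\big),\qquad\text{so that }|\Delta_l(n)|\le n/\tau_l .$$

\step2 {\it Let $x$ be good. Suppose that $p=j-1$, or that $p=j$ and $L\ge c_{j-1}^4$. Then}
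$$\#\{0\le n<N:\ |h_p(R^nx)-h_p(x)|\le2D^2\}\ll_rN/D^2 .$$

For such an $n$, let $l\le p$ be the largest index for which $\Lambda(Q_lx)$ and $\Lambda(Q_lR^nx)$ are not both zero. Then $l>j-r$ and
$$|\Delta_l(n)|\le2D^2+c_{l-1}\le3c_{l-1}^2 .$$
The second condition on $x$ now forces $\Lambda(Q_lR^nx)\ne0$. So $Q_lR^nx$ lies in one of two arcs of length $\ell:=6c_{l-1}^2/c_l\ge\ve_l$, which depend only on $x$ and $l$. The sequence $Q_lR^nx$ moves around the circle in steps of length $\ve_l$. The number of its visits to these arcs is therefore
$$\ll N\ell+\ell/\ve_l=6Nc_{l-1}^2/c_l+6c_{l-1}^2\tau_l\ll N/c_{l-1}^2\le N/D^2 .$$
Here we used $N/\tau_l\ge c_{l-1}^4$, which holds by (P1) if $l<j$ and by assumption if $l=j$. Summing over $l$ proves \P2.

\step3 {\it If $(x,y)\in F$ and $x$ is good, then $S_N1_F(x,y)\ll_rjN/D^2$.}

Call $n<N$ a {\it return} if $T^n(x,y)\in F$. By (P3), every return satisfies
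$$|h_j(R^nx)-h_j(x)|\ll j .$$
If $L\ge c_{j-1}^4$, apply \P2 with $p=j$. If $L\le D^2$, then $|\Delta_j(n)|\le D^2$ for $n<N$, and we apply \P2 with $p=j-1$.

Otherwise $D^2<L<c_{j-1}^4$, and so $N\ve_j=L/c_j<1/c_{j-1}$. By the third condition on $x$, there is $\sigma\in\{0,\pm1\}$ with $\Delta_j(n)=\sigma n/\tau_j$ for all $n<N$. If $\sigma=0$, apply \P2 with $p=j-1$. If $\sigma=\pm1$, then by (P2), $\sigma h_j(R^nx)$ increases by at least $\frac12$ when $n$ is replaced by $n+P_j<N$. Each residue class modulo $P_j$ then contains $O(j)$ returns. Their total number is $O(j\tau_j)$, and $j\tau_j=jN/L\le jN/D^2$. This proves \P3.

\smallskip
By \P1 and \P3, the ratio in the lemma is $O_{r,F}(j/D)=o(1)$ outside a subset of $F$ of measure $O(2^{-r})+o(1)$. As $r$ is arbitrary, it tends to $0$ in measure.

Finally, suppose that $T$ is weakly rationally ergodic along $\mathcal K$, with set $F_0$ and constants $a_N$. Vertical translations commute with $T$, so we may assume that $F:=F_0\cap(\T\times[-1,1])$ has positive measure. Then $S_N1_F/a_N\to0$ in measure on $F$ along $\mathcal K$. By Egorov's theorem, along a further subsequence the convergence is uniform on some $A\subset F$ of positive measure. This contradicts $a_N^{-1}\int_AS_N1_F\,dm\to m(A)m(F)>0$.
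\end{proof}

Ergodicity of the examples, and hence their conservativity, will follow from a standard criterion.

\begin{statement}{Essential value criterion (\cite{Sch}, \cite{LPV})}
The essential values of a measurable $\vp:\T\to\Gamma$ form a closed subgroup of $\Gamma$, which equals $\Gamma$ iff $T_\vp$ is ergodic. Suppose that $\nt{n_j\alpha}\to0$, and that there are sets $E_j\subset\T$ with $\liminf\Leb(E_j)>0$ and $\sup_{E_j}|\vp_{n_j}-t|\to0$. Then $t$ is an essential value.
\end{statement}

\begin{proof}[Proof of theorem 4{\rm(a)}]
Let $\rho(x):=\{x\}-\frac12$, and for $\beta\in\R$ let
$$\chi^\beta(x):=2\rho(x)-\rho(x-\beta)-\rho(x+\beta).$$
This function is integer valued. For $0\le\beta<\frac12$ it equals $1_{[-\beta,0)}-1_{[0,\beta)}$. In particular $\chi^{1/4}=\Lambda'$ a.e. As with $\vp$, subscripts on $\rho$ and $\chi^\beta$ denote ergodic sums under $R$.

Since $\chi^\beta$ is odd a.e., the map $(x,y)\mapsto(-x,-y)$ conjugates its skew products over $\alpha$ and $-\alpha$. As $\alpha\notin\BAD$, we may therefore assume that $Q(Q\alpha-p)$ takes arbitrarily small positive values at coprime integers $p$ and $Q\ge1$. Choose such pairs $(p_j,Q_j)$ so that, with $\ve_j=Q_j\alpha-p_j$ and $c_j:=1/(Q_j\ve_j)$,
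$$c_1\ge8,\qquad c_{j+1}\ge c_j^5,\qquad Q_{j+1}\ge\sum_{i\le j}c_iQ_i .$$
Then $\tau_j=Q_j$ and (P1) holds. The Lipschitz constant of $h_{j-1}$ is at most $Q_j$, so (P2) holds with $P_j=Q_j$. Define
$$b_j:=\lfloor c_j/4\rfloor,\qquad\delta_j:=b_j\ve_j\le\frac1{4Q_j},\qquad\beta_j:=\sum_{i\le j}\delta_i,\qquad\beta:=\lim_j\beta_j,\qquad\vp:=\chi^\beta .$$
For $j\ge0$ we have $0<\beta-\beta_j<1/(2Q_{j+1})$. Also $\beta_j\equiv m_j\alpha\pmod1$, where $m_j:=\sum_{i\le j}b_iQ_i\le Q_{j+1}$.

In \P1 and \P2 we fix $j$ and omit it from the notation. Implied constants are absolute.

\step1 {\it $|\rho_Q(y)-\rho(Qy)|\le1/c+1_{[-1/c,0)}(Qy)$ for all $y\in\T$.}

We have $i\alpha=ip/Q+i\ve/Q$ and $\sum_{i<Q}\rho(y+ip/Q)=\rho(Qy)$. Moreover,
$$\rho(z+s)=\rho(z)+s-1_{[-s,0)}(z)\qquad(0\le s<1).$$
The shifts $s=i\ve/Q$ add up to at most $Q\ve=1/c$. At most one of the points $y+ip/Q$ lies in $[-\ve,0)$, and if one does, then $Qy\in[-1/c,0)$. This proves \P1.

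\step2 {\it $\chi^\delta_n(x)=c\,\Lambda(QR^nx)-c\,\Lambda(Qx)+O(1)$ for all $x$ and all $n\ge0$.}

Since $\delta\equiv bQ\alpha$, we have $\chi^\delta=g\circ R-g$, where $g(x):=\rho_{bQ}(x-\delta)-\rho_{bQ}(x)$. By \P1 and comparison with an integral,
$$\rho_{bQ}(x)=\sum_{l<b}\rho_Q(x+l\ve)=\sum_{l<b}\rho(Qx+l/c)+O(1)=c\int_{Qx}^{Qx+1/4}\rho+O(1).$$
As $Q\delta=\frac14+O(1/c)$, it follows that $g(x)=c\,\Theta(Qx)+O(1)$, where
$$\Theta(t):=\int_{t-1/4}^t\rho-\int_t^{t+1/4}\rho .$$
Finally $\Theta'=\chi^{1/4}=\Lambda'$ a.e., so $\Theta-\Lambda$ is constant. This proves \P2.

\step3 {\it {\rm(P3)} holds.}

Any $Q_i$ consecutive points of an $R$-orbit are $(1/Q_i-\ve_i)$-separated. So at most one of them lies in any given arc of length less than $1/(2Q_i)$. Now
$$\chi^{\beta_i}-\chi^{\beta_{i-1}}=1_{[-\delta_i,0)}\circ R^{m_{i-1}}-1_{[0,\delta_i)}\circ R^{-m_{i-1}},\qquad m_{i-1}\le Q_i .$$
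Hence the ergodic sums of this function differ from those of $\chi^{\delta_i}$ by at most $2$. For the same reason, $|\chi^\beta_n-\chi^{\beta_j}_n|\le1$ for $n\le Q_{j+1}$. So $\vp_n=\sum_{i\le j}\chi^{\delta_i}_n+O(j)$ for these $n$, and \P2 gives (P3).

\step4 {\it $T_\vp$ is ergodic.}

By \P1, outside a set of measure at most $3/c_j$, the integers $\vp_{Q_j}(x)$ and $\chi^{Q_j\beta}(Q_jx)$ differ by at most $4/c_j<1$. So they coincide there. Modulo $1$,
$$Q_j\beta\equiv m_{j-1}\ve_j+Q_j\delta_j+Q_j(\beta-\beta_j)=\tfrac14+O(1/c_j).$$
Thus $\Leb[\vp_{Q_j}=1]\to\frac14$, and $1$ is an essential value.

\smallskip
The plateau lemma completes the proof.
\end{proof}

\begin{proof}[Proof of theorem 4{\rm(b)}]
Let $c_1:=8$ and $c_{j+1}:=c_j^5$, and set $c_0=\tau_0=Q_0:=1$. Suppose that $Q_1,\dots,Q_{j-1}$ have been chosen. The set
$$\mathcal N_j:=\big\{n\in\N:\ \nt{n\alpha}\le\tfrac1{2j},\ \|h_{j-1}\circ R^n-h_{j-1}\|_\infty\le\tfrac1{2j}\big\}$$
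contains every $n$ for which $\nt{n\alpha}$ is small enough. So there is $g_j$ such that $\mathcal N_j$ meets every interval $[s,s+g_j]$ with $s\ge0$. Choose a principal denominator $Q_j\ge jQ_{j-1}$ so large that
$$\tau_j\ge\max(c_j^j,\ c_{j-1}\tau_{j-1},\ jg_j).$$
Then (P1) and (P2) hold. Put
$$\psi^{(j)}(x):=c_j\big(\Lambda(Q_jRx)-\Lambda(Q_jx)\big),\qquad\vp:=\sum_{j\ge1}\psi^{(j)} .$$
Since $\|\psi^{(j)}\|_\infty\le1/\tau_j$, the function $\vp$ is continuous and centered, and
\begin{equation}\tag{6.1}
\|\vp_n-(h_j\circ R^n-h_j)\|_\infty\le2n/\tau_{j+1}.
\end{equation}
This gives (P3).

As $V(\Lambda')=4$, we have $V(\psi^{(j)})\le4c_jQ_j\ve_j\le4c_j$. The $p$-variation seminorm of $\psi^{(j)}$ is therefore at most $(2/\tau_j)^{1-1/p}(4c_j)^{1/p}$. This is summable in $j$ for each $p>1$, so $\vp$ has finite $p$-variation.

Given $t>0$, choose $n_j\in\mathcal N_j\cap[t\tau_j,t\tau_j+g_j]$. Then $n_j/\tau_j\to t$, $n_j\ve_j\to0$ and $n_j/\tau_{j+1}\to0$. By (6.1) and the definition of $\mathcal N_j$, uniformly in $x$,
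$$\vp_{n_j}(x)=c_j\big(\Lambda(Q_jR^{n_j}x)-\Lambda(Q_jx)\big)+o(1).$$
The main term equals $n_j/\tau_j$ on a set of measure $\frac14-o(1)$. So every $t>0$ is an essential value, and $T_\vp$ is ergodic on $\T\times\R$. The plateau lemma completes the proof.
\end{proof}

\end{document}
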